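\documentclass[12pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\FO}{FO}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lp}{\mathord{\triangleleft}}
\newcommand{\rp}{\mathord{\triangleright}}
\newcommand{\win}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Five Letters Suffice to Decide the First-Order Theory of
Binary Overlap-Free Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schaeffer and Shallit that the
binary overlap-free words, and the $\alpha$-free words for rational
$2<\alpha\leq 7/3$, have a decidable first-order theory. A letter of such a
word can be looked up by an automaton that remembers five consecutive
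letters and does no arithmetic. The only result we assume is B\"uchi's
theorem.
\end{abstract}

\section{Introduction}

For $n\geq 1$, write $V_2(n)$ for the largest power of $2$ that divides $n$,
and put $V_2(0)=1$. The structure $(\N,<,+,0,1,V_2)$, known as
{\it B\"uchi arithmetic}, has a decidable first-order theory, and it keeps
this property when a $2$-automatic sequence is added to it
\cite{Buchi60,BHMV}.

One can sometimes treat a whole family of sequences at once. What is needed
is a {\it lookup automaton}, which reads a code for a member of the family
alongside an index $n$, and finds the letter at position $n$. This has been
done for the paperfolding words \cite{GMSS} and, in other numeration
systems, for the Sturmian words \cite{Sturmian}. A general framework appears
in \cite{AGR}.

Schaeffer and Shallit \cite{SS} did it for the binary overlap-free words. We
know of no other proof of their theorem. They write a word as a product of
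Thue-Morse blocks and search for the block containing position $n$. For this
they express the block boundaries in base $2$ with digits $0,1,2$, convert
them to ordinary binary with a normalizer, subtract a boundary from $n$, and
call the Thue-Morse automaton. The right half of a finite word requires a
further length computation and a reversal identity.

In this paper we replace all of these steps by one observation. The words in
question are built by repeating the operation $w\mapsto u\mu(w)v$, where
$\mu$ is the Thue-Morse morphism and $|u|,|v|\leq 2$. Suppose we know five
consecutive letters of $w$. Applying $\mu$ turns them into ten. Attaching $u$
and $v$ costs at most four of these. The six that remain are the five letters
ending at position $2m$ and the five ending at position $2m+1$, if the
original ones ended at position $m$. This is already the transition function
of a lookup automaton.

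Using blocks of letters as states is an old idea. It underlies the $N$-block
presentation of a substitution \cite{Queffelec}, \cite[\S 4]{CDK}, and the
passage from uniform morphisms to automata is Cobham's \cite{Cobham}. Finite
automata were applied to codes of overlap-free words by Fife \cite{Fife},
Carpi \cite{Carpi}, Cassaigne \cite{Cassaigne}, and Shallit
\cite{Shallit11}. The last of these papers also shows, by bounding a
$2$-kernel, that a word with an ultimately periodic code is automatic. Our
codes are a slight variant of those in \cite{SS}, and the logical steps that
follow the construction of the lookup automaton are taken from there. The
contribution here is the construction itself.

\section{Definitions and basic concepts}

A nonempty word $x$ has {\it period\/} $n\geq 1$ if any two of its letters at
distance $n$ agree. Its {\it exponent\/} is $|x|$ divided by its least
period; for instance, {\tt edited} has exponent $3/2$. A finite or infinite
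word is {\it $\alpha$-free\/} if none of its finite factors has exponent
$\geq\alpha$, and {\it $\alpha^+$-free\/} if none has exponent $>\alpha$. The
{\it overlap-free\/} words are the $2^+$-free words. An {\it extended
rational\/} is a symbol $(p/q)^+$, ordered just above $p/q$. Thus the range
$2<\alpha\leq 7/3$ contains $2^+$, and for $\alpha$ in this range every
$\alpha$-free word is $7/3$-free.

We write $\epsilon$ for the empty word and $\overline a=1-a$ for
$a\in\{0,1\}$. The {\it Thue-Morse morphism\/} is $\mu(a)=a\overline a$.
Positions start at $0$, and $w[r..s]$ is the block $w[r]\cdots w[s]$. We pad
each binary word $w$ on both sides by setting
$$ w[n]=\lp \quad\text{for } n<0, \qquad\qquad
   w[n]=\rp \quad\text{for } n\geq |w| . $$
In logical formulas, $\rp$ stands for the number $2$.

A {\it B\"uchi automaton\/} is a finite automaton that accepts an infinite
word if some run on it visits a final state infinitely often. The sets so
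accepted are called {\it $\omega$-regular}. The same term applies to
relations, whose arguments are read in parallel.

\begin{theorem}[B\"uchi \cite{Buchi62}]
The $\omega$-regular relations are effectively closed under Boolean
operations and projection, and their emptiness is decidable. Hence a
structure, with one or more sorts, whose domains and relations are given by
B\"uchi automata has a decidable first-order theory.
\label{buchi}
\end{theorem}

We identify $n=\sum_i e_i2^i\in\N$ with its sequence of binary digits
$e_0e_1\cdots\in\{0,1\}^*0^\omega$. The usual automata \cite{BHMV} show that
$<$ and the graphs of $+$ and $V_2$ are then $\omega$-regular.

The next lemma is a form of the factorization theorem of Restivo and Salemi
\cite{RS}, which Karhum\"aki and Shallit \cite{KS} extended to the exponent
$7/3$. For completeness we prove it, by the familiar parity argument. It is
used only in Corollary~\ref{cor}.

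\begin{lemma}
Every nonempty $7/3$-free binary word $w$, finite or infinite, can be written
as $w=u\mu(y)v$, where $y$ is $7/3$-free, $1\leq |u|\leq 2$, and
$|v|\leq 2$. If $w$ is infinite, then $v=\epsilon$.
\label{factor}
\end{lemma}

\begin{proof}
If $|w|\leq 2$, take $u=w$. Otherwise let $z$ be $w$ without its first letter
and, if $w$ is finite, without its last letter. Call $i$ a {\it double\/} if
$z[i..i+1]$ is $00$ or $11$, and let $i<j$ be consecutive doubles.

The letters of $z[i+1..j]$ alternate, so $j-i\leq 4$, because $01010$ and
$10101$ have exponent $5/2$. If $j-i=1$, we get $000$ or $111$. If $j-i=3$,
then $z[i..j+1]=aa\overline{a}aa$. This block has a neighbor in $w$ on each
side, and both neighbors are $\overline a$ since $aaa$ is forbidden. We get
$\overline{a}aa\overline{a}aa\overline{a}$, of exponent $7/3$. So $j-i$ is
even, and all doubles have the same parity.

Cut $z$ into pairs of letters starting at the positions of the other parity.
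Each pair is $01$ or $10$, and at most one letter is left over at each end.
Restoring the deleted letters gives $w=u\mu(y)v$ with the stated lengths.
Finally, $y$ is $7/3$-free because $\mu$ doubles both the length and a period
of any factor.
\end{proof}

\section{Decidability for binary overlap-free words}

Let $U$ be the set of binary words of length at most $2$, and let
$\Gamma=U\times U$. For $\gamma\in\Gamma^*$ define a binary word $W(\gamma)$
by
$$ W(\epsilon)=\epsilon, \qquad
   W\bigl((u,v)\,\gamma\bigr)=u\,\mu(W(\gamma))\,v . $$
Unwinding the recursion, we have
$$ W\bigl((u_0,v_0)\cdots(u_t,v_t)\bigr)
   =u_0\,\mu(u_1)\cdots\mu^t(u_t)\,\mu^t(v_t)\cdots\mu(v_1)\,v_0 . $$
A {\it code\/} is a member $\gamma=\gamma_0\gamma_1\cdots$ of the
$\omega$-regular set
$$ C=\Gamma^*(\epsilon,\epsilon)^\omega\ \cup\ (U\times\{\epsilon\})^\omega .$$
For a code of the first kind, the words $W(\gamma_0\cdots\gamma_{j-1})$ are
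eventually all equal. For a code of the second kind, each is a prefix of the
next. In both cases they have a finite or infinite limit $W(\gamma)$, and for
each $n$ we have
\begin{equation}
W(\gamma)[n]=W(\gamma_0\cdots\gamma_{j-1})[n]
\quad\text{for all sufficiently large } j.
\label{limit}
\end{equation}

Let $S=\{\epsilon,0,1,00,11\}$. In the terminology of \cite{SS}, a
{\it Salemi word\/} is a product
$x_0\mu(x_1)\cdots\mu^t(x_t)\mu^{t-1}(y_{t-1})\cdots\mu(y_1)y_0$, and a
{\it Restivo word\/} with infinite code is a product
$x_0\mu(x_1)\mu^2(x_2)\cdots$, where all $x_i,y_i\in S$. These words may
contain overlaps. They are exactly the words $W(\gamma)$ with $\gamma$ in
$$ C_{\rm finite}=(S\times S)^*(\epsilon,\epsilon)^\omega
   \qquad\text{and}\qquad
   C_{\rm infinite}=(S\times\{\epsilon\})^\omega , $$
respectively.

To a binary word $w$ we associate the structure
$(\N,<,+,0,1,V_2,n\mapsto w[n])$. The {\it first-order theory\/} $\FO(K)$ of
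a class $K$ of words is the set of sentences that hold in this structure for
every $w\in K$. The following are Theorems 2 and 3 of \cite{SS}.

\begin{theorem}
The class $K_{\rm finite}$ of all Salemi words has a decidable first-order
theory.
\label{salemi}
\end{theorem}

\begin{theorem}
The class $K_{\rm infinite}$ of all Restivo words with infinite codes has a
decidable first-order theory.
\label{restivo}
\end{theorem}

Define the {\it window\/} of $w$ at $m$ to be $w\win{m}=w[m-4..m]$. It
belongs to the finite set $Q=\{\lp,0,1,\rp\}^5$.

\begin{lemma}
There is an explicit map $\delta:Q\times\Gamma\times\{0,1\}\to Q$ such that
$$ (u\mu(w)v)\win{2m+e}=\delta\bigl(w\win{m},(u,v),e\bigr) $$
for all finite binary words $w$, all $(u,v)\in\Gamma$, all $m\in\Z$, and
$e\in\{0,1\}$.
\label{window}
\end{lemma}

\begin{proof}
Put $\mu(\lp)=\lp\lp$ and $\mu(\rp)=\rp\rp$. Applying $\mu$ to the five
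letters $w[m-4..m]$ gives the ten letters $\mu(w)[2m-8..2m+1]$.

Now let $x$ be a finite binary word and $a\in\{0,1\}$. For all $n\in\Z$,
\begin{align*}
(ax)[n]&=\begin{cases}
  a, & \text{if $x[n-1]=\lp$ and $x[n]\neq\lp$};\\
  x[n-1], & \text{otherwise};
\end{cases}\\
(xa)[n]&=\begin{cases}
  a, & \text{if $x[n-1]\neq\rp$ and $x[n]=\rp$};\\
  x[n], & \text{otherwise}.
\end{cases}
\end{align*}
Indeed, the two conditions say that $n=0$ and that $n=|x|$. So from the block
$x[r..s]$ and the letter $a$ alone we can compute $(ax)[r+1..s]$ and
$(xa)[r+1..s]$: attaching a letter at either end of the word costs one
position at the left of the block.

At most four attachments turn $\mu(w)$ into $u\mu(w)v$. We therefore obtain
the six letters $(u\mu(w)v)[2m-4..2m+1]$. Let $\delta$ return the first five
if $e=0$, and the last five if $e=1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{salemi} and \ref{restivo}]
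Consider the automaton with states $Q$, input alphabet $\Gamma\times\{0,1\}$,
transition function $\delta$, and initial state
$\epsilon\win{0}=\lp\lp\lp\lp\rp$. By Lemma~\ref{window} and induction on
$j$, the input $(\gamma_{j-1},e_{j-1})\cdots(\gamma_0,e_0)$ takes it to the
state
$$ W(\gamma_0\cdots\gamma_{j-1})\win{n},
   \qquad\text{where } n=\sum_{i<j}e_i2^i . $$
Fix $b\in\{0,1,\rp\}$, and make final the states ending in $b$. Reversing and
determinizing, we get a deterministic automaton $A_b$ that accepts
$(\gamma_0,e_0)\cdots(\gamma_{j-1},e_{j-1})$ if and only if
$W(\gamma_0\cdots\gamma_{j-1})[n]=b$.

Run $A_b$ on a code $\gamma$ in parallel with a number $n=e_0e_1\cdots$. By
\eqref{limit}, it is eventually always in a final state if $W(\gamma)[n]=b$,
and eventually never in one otherwise. So $A_b$, read as a B\"uchi automaton,
recognizes the relation $W(\gamma)[n]=b$.

Let $\mathcal M$ be the two-sorted structure consisting of B\"uchi arithmetic
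on $\N$, the set $C$ with its $\omega$-regular subsets $C_{\rm finite}$ and
$C_{\rm infinite}$, and the map $(\gamma,n)\mapsto W(\gamma)[n]$. By
Theorem~\ref{buchi}, its first-order theory is decidable. Given a sentence
$\varphi$ about a word $w$, let $\varphi(\gamma)$ be the result of writing
$W(\gamma)$ for $w$. Then $\varphi\in\FO(K_{\rm finite})$ if and only if
$\mathcal M$ satisfies $\forall\gamma\in C_{\rm finite}\ \varphi(\gamma)$,
and likewise for $K_{\rm infinite}$.
\end{proof}

A word $w$ has a factor of exponent at least $p/q$ exactly when it satisfies
\begin{equation}
\begin{split}
\exists i,\ell,n\ \Bigl( n\geq 1\ \wedge\ q\ell\geq pn\
 &\wedge\ \forall k\,\bigl(k<\ell \Rightarrow w[i+k]\neq\rp\bigr)\\
 &\wedge\ \forall k\,\bigl(k+n<\ell \Rightarrow w[i+k]=w[i+k+n]\bigr)\Bigr).
\end{split}
\label{rep}
\end{equation}
Multiplication by the constants $p$ and $q$ is repeated addition. For
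exponents greater than $p/q$, use $q\ell>pn$ instead. This brings us to the
main result, Corollary 4 of \cite{SS}.

\begin{corollary}
Let $\alpha$ be a rational or extended rational with $2<\alpha\leq 7/3$. The
first-order theory of the binary $\alpha$-free words is decidable, whether we
take the finite words, the infinite words, or both. It remains decidable if
sentences may quantify over these words. In particular, all this holds for
the overlap-free words.
\label{cor}
\end{corollary}

\begin{proof}
Let $w$ be $\alpha$-free. Apply Lemma~\ref{factor} to $w$, then to the
resulting word $y$, and so on, producing pairs $\gamma_i=(u_i,v_i)$. If $w$
is finite, the lengths decrease until we reach the empty word, and $w$ has a
code of the first kind. If $w$ is infinite, then every $v_i$ is empty, and
$W(\gamma_0\cdots\gamma_{j-1})$ is a prefix of $w$ of length at least $j$. So
$w$ has a code of the second kind.

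Hence the $\alpha$-free words are precisely the words $W(\gamma)$,
$\gamma\in C$, that fail the appropriate version of \eqref{rep}. The finite
ones are those with $\exists n\ W(\gamma)[n]=\rp$, and two codes give the
same word if and only if $\forall n\ W(\gamma)[n]=W(\gamma')[n]$. All these
conditions are first-order in $\mathcal M$. Replacing each quantifier over
words by a quantifier over the corresponding codes reduces the problem to the
theory of $\mathcal M$.
\end{proof}

Because $U$ contains $01$ and $10$, infinite words with a Thue-Morse tail
need no separate treatment. The Thue-Morse word itself is
$01\,\mu(1)\,\mu^2(1)\cdots$.

\section{An example}

Take $\gamma=(00,0)\,(1,1)\,(0,\epsilon)\,(\epsilon,\epsilon)$, so that
$W(\gamma)=00100110100$, and let $n=10$, which is $1010$ in binary. The table
shows the run of the automaton. Only the last column is stored.

\begin{center}
\begin{tabular}{c|c|l|c|c}
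pair read & digit read & word so far & position & state \\
\hline
 & & $\epsilon$ & $0$ & $\lp\lp\lp\lp\rp$ \\
$(\epsilon,\epsilon)$ & $1$ & $\epsilon$ & $1$ & $\lp\lp\lp\rp\rp$ \\
$(0,\epsilon)$ & $0$ & $0$ & $2$ & $\lp\lp0\rp\rp$ \\
$(1,1)$ & $1$ & $1011$ & $5$ & $011\rp\rp$ \\
$(00,0)$ & $0$ & $00100110100$ & $10$ & $10100$
\end{tabular}
\end{center}

In the last transition we apply $\mu$, attach $0$ twice on the left, and
attach $0$ once on the right:
$$ 011\rp\rp \ \to\ 011010\rp\rp\rp\rp \ \to\ 011010\rp\rp\rp
   \ \to\ 011010\rp\rp \ \to\ 110100\rp . $$
The final six letters are $10100\rp$, and the digit $0$ selects the first
five of them. Thus $W(\gamma)[10]=0$.

\section{Going further}

Lemma~\ref{window} uses nothing about $\mu$ except that it is uniform.
Consider any finite set of operations $w\mapsto u\,h(w)\,v$ over a finite
alphabet, where each $h$ is a $k$-uniform morphism for a fixed $k\geq 2$, and
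$|uv|\leq r$. The window $w[m-r..m]$ determines $h(w)[km-kr..km+k-1]$. Since
$kr-r\geq r$, it also determines the windows of $u\,h(w)\,v$ at
$km,\ldots,km+k-1$. So the same proof, with $V_k$ in place of $V_2$, decides
the theory of the words built by these operations.

We have not implemented the automaton. It would be interesting to know
whether it helps with the computations on Salemi words that were out of reach
in \cite{SS}.

\begin{thebibliography}{99}

\bibitem{AGR}
F.~Abu Zaid, E.~Gr\"adel, and F.~Reinhardt.
Advice automatic structures and uniformly automatic classes.
In {\em Computer Science Logic (CSL 2017)}, LIPIcs, Vol.~82, 2017.

\bibitem{BHMV}
V.~Bruy\`ere, G.~Hansel, C.~Michaux, and R.~Villemaire.
Logic and $p$-recognizable sets of integers.
{\em Bull. Belg. Math. Soc.} {\bf 1} (1994), 191--238. Corrigendum, 577.

\bibitem{Buchi60}
J.~R. B\"uchi.
Weak second-order arithmetic and finite automata.
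{\em Z. Math. Logik Grundlagen Math.} {\bf 6} (1960), 66--92.

\bibitem{Buchi62}
J.~R. B\"uchi.
On a decision method in restricted second order arithmetic.
In {\em Logic, Methodology and Philosophy of Science}, pp.~1--11.
Stanford University Press, 1962.

\bibitem{Carpi}
A.~Carpi.
Overlap-free words and finite automata.
{\em Theoret. Comput. Sci.} {\bf 115} (1993), 243--260.

\bibitem{Cassaigne}
J.~Cassaigne.
Counting overlap-free binary words.
In {\em STACS 93}, Lecture Notes in Computer Science, Vol.~665,
pp.~216--225. Springer, 1993.

\bibitem{Cobham}
A.~Cobham.
Uniform tag sequences.
{\em Math. Systems Theory} {\bf 6} (1972), 164--192.

\bibitem{CDK}
E.~M. Coven, F.~M. Dekking, and M.~S. Keane.
Topological conjugacy of constant length substitution dynamical systems.
arXiv:1401.0126.

\bibitem{Fife}
E.~D. Fife.
Binary sequences which contain no $BBb$.
{\em Trans. Amer. Math. Soc.} {\bf 261} (1980), 115--136.

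\bibitem{GMSS}
D.~Go\v{c}, H.~Mousavi, L.~Schaeffer, and J.~Shallit.
A new approach to the paperfolding sequences.
In {\em CiE 2015}, Lecture Notes in Computer Science, Vol.~9136,
pp.~34--43. Springer, 2015.

\bibitem{Sturmian}
P.~Hieronymi, D.~Ma, R.~Oei, L.~Schaeffer, C.~Schulz, and J.~Shallit.
Decidability for Sturmian words.
In {\em Computer Science Logic (CSL 2022)}, LIPIcs, pp.~24:1--24:23, 2022.

\bibitem{KS}
J.~Karhum\"aki and J.~Shallit.
Polynomial versus exponential growth in repetition-free binary words.
{\em J. Combin. Theory Ser. A} {\bf 105} (2004), 335--347.

\bibitem{Queffelec}
M.~Queff\'elec.
{\em Substitution Dynamical Systems---Spectral Analysis}.
Lecture Notes in Mathematics, Vol.~1294. Springer, 1987.

\bibitem{RS}
A.~Restivo and S.~Salemi.
Overlap free words on two symbols.
In {\em Automata on Infinite Words}, Lecture Notes in Computer Science,
Vol.~192, pp.~198--206. Springer, 1985.

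\bibitem{SS}
L.~Schaeffer and J.~Shallit.
The first-order theory of binary overlap-free words is decidable.
{\em Canad. J. Math.}, published online May 2023.
Our references are to the preprint arXiv:2209.03266.

\bibitem{Shallit11}
J.~Shallit.
Fife's theorem revisited.
In {\em DLT 2011}, Lecture Notes in Computer Science, Vol.~6795,
pp.~397--405. Springer, 2011.

\end{thebibliography}

\end{document}
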